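\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{tech}{Technical Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title{Somewhere injective harmonic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a homotopy class of maps from a closed surface to a manifold of dimension at least $3$, with non-abelian image on fundamental groups. Suppose that it contains a unique, non-degenerate harmonic map as the two metrics range over connected open sets. Sagman proved that the pairs of metrics for which this map is somewhere injective form an open, dense, and connected set. We give a short proof. Transversality follows from the $L^2$ elliptic estimate and Rellich's lemma, and the necessary factorization theorem follows from a classical extension theorem for analytic curves.
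\end{abstract}

\maketitle

\section{Introduction}

A perturbation of the metric on a manifold acts at once on all sheets of a surface passing through its support. For this reason, transversality arguments for pseudoholomorphic curves \cite{MS} and minimal surfaces \cite{Mo} start from a point that is covered only once. Sagman \cite{Sa2} showed that harmonic surfaces generically have such a point. The purpose of this paper is to prove his theorem more simply.

Let $\Sigma$ be a closed, connected, oriented surface of genus $g\geq 2$, and let $M$ be a manifold of dimension $n\geq 3$. Fix integers $r\geq 2$, $k\geq 1$ and exponents $\alpha,\beta\in(0,1)$, and put $\ell=r+k$. Let $\M(\Sigma)$ be a connected open set of $C^{r,\alpha}$ hyperbolic metrics on $\Sigma$, let $\M(M)$ be a connected open set in the Banach manifold of $C^{\ell,\beta}$ metrics on $M$, and write $\M=\M(\Sigma)\times\M(M)$. Fix a homotopy class $\mathbf f$ of maps $\Sigma\to M$ that is \emph{admissible}, meaning that $\mathbf f_*(\pi_1(\Sigma))$ is non-abelian.

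\begin{tech}
For each $(\mu,\nu)\in\M$, the class $\mathbf f$ contains exactly one harmonic map $f_{\mu,\nu}:(\Sigma,\mu)\to(M,\nu)$, and its Jacobi operator has trivial kernel.
\end{tech}

This holds, for instance, when $M$ is closed and the metrics in $\M(M)$ are negatively curved. Other examples are given in \cite[Section 2]{Sa2}.

\begin{defn}
A point $p$ is \emph{regular} for a $C^1$ map $f:\Sigma\to M$ if $df_p$ has rank $2$. We call $f$ \emph{somewhere injective} if $f^{-1}(f(p))=\{p\}$ for some regular point $p$, and \emph{nowhere injective} if there is no such point.
\end{defn}

Write $\M^*$ for the set of $(\mu,\nu)\in\M$ with $f_{\mu,\nu}$ somewhere injective.

\begin{thma}[Sagman]
$\M^*$ is an open, dense, and connected subset of $\M$.
\end{thma}

\begin{remark}
In \cite{Sa2} it is also assumed that $M$ is orientable and that $\alpha\geq\beta$. We use neither assumption. That paper contains separate results on immersions and embeddings, which we do not revisit.
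\end{remark}

\subsection{Outline of paper and proof}
The proof in \cite{Sa2} constructs reproducing kernels for the Jacobi operator and computes their singularities. It then tests them against variations of $\nu$ that concentrate at a point, with one asymptotic analysis for tangent sheets and another for non-tangent sheets. It also relies on the factorization theorem of \cite{Sa1} and on the Sard--Smale theorem. We need no kernels, asymptotics, or Sard--Smale theorem, and we prove directly the part of the factorization theorem that is used.

After the background in Section 2, we begin Section 3 by looking at a fibre with as few points as possible. All sheets through it have the same image, so non-tangent sheets never arise. If two of them induce the same conformal structure on that image, then $(\Sigma,\mu)$ is an exceptional Riemann surface. To see this, we observe that the graphs of the local conformal symmetries of $f$ close up to a complex curve in $\Sigma\times\Sigma$. We then reduce Theorem A to a transversality lemma.

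That lemma is proved in Section 4. We vary $\nu$ so that the Jacobi equation has an arbitrary source term on one sheet and none on another. If the two sheets move together, the elliptic estimate on the second controls the source term on the first. By Rellich's lemma, this can happen only for a finite-dimensional space of source terms. The appendix contains the elementary general position facts that we use.

\subsection{Acknowledgements}
From \cite{Sa2} we take the plan of discarding exceptional surfaces and then varying $\nu$, the use of Sard's theorem to find regular fibres, and the choice of a variation that is trace-free on just one of two sheets. Sagman credits an unpublished manuscript of Markovi\'c with an argument for $n=3$, which his proof extends. Proposition \ref{factor} is a consequence of \cite{Sa1}, and for minimal maps it goes back to Gulliver--Osserman--Royden \cite{GOR}. Our proof keeps the idea of a quotient by local symmetries from these papers, and the use of flat coordinates from \cite{Sa1}, but needs no analysis at zeros of the Hopf differential or at branch points. Comparing sheets as graphs over one disk is a standard device; see \cite[Section 8]{Il} for a recent use.

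\section{Spaces of harmonic surfaces}

\subsection{Conventions}
We write $\|\cdot\|_j$ for the $W^{j,2}$ norm over $\Sigma$ and $\|\cdot\|_{j,\Omega}$ for the norm over an open set $\Omega$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the functions or sections being estimated. The only variations of $\nu$ that we construct are compactly supported, so $M$ need not be compact.

\subsection{Harmonic surfaces}
Let $f=f_{\mu,\nu}$. If $\Gamma$ denotes the Christoffel symbols of $\nu$, the harmonic map equation is
\begin{equation}\label{harm}
\Delta_\mu f^I+\mu^{ab}\,\Gamma^I_{JK}(f)\,\partial_af^J\partial_bf^K=0.
\end{equation}
In the holomorphic charts of $\mu$, the hyperbolic metric $\mu$ is smooth, and Schauder theory shows that $f$ is $C^{\ell+1,\beta}$. We use these charts whenever $\mu$ is fixed.

Aronszajn's theorem \cite{Ar} gives two standard forms of \emph{unique continuation}. Two harmonic maps on a connected surface that agree on a non-empty open set are equal \cite[Theorem 1]{S}. The same holds for two solutions of the minimal surface system, written as graphs over one disk in a chart of $M$ (compare \cite[Lemma 2.10]{GOR}).

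The Hopf differential $\phi=\nu(f_z,f_z)\,dz^2$ is holomorphic. If $\phi\not\equiv0$, let $Z$ be its zero set. Off $Z$ there are \emph{flat coordinates}, in which $\phi=dz^2$, and they are unique up to $z\mapsto\pm z+c$. If $\phi\equiv0$, let $Z$ be the zero set of $df$. Then $f$ is a conformal minimal immersion off $Z$, and $Z$ is discrete because $f$ is non-constant \cite{HW}. In both cases $Z$ is finite.

The following is due to Sampson \cite[Theorem 3]{S}. We include the proof.

\begin{lem}\label{regular}
The regular points of $f$ are dense.
\end{lem}
\begin{proof}
This is clear if $\phi\equiv0$. Otherwise, suppose that a disk with flat coordinate $z=\xi+i\eta$ contains no regular point. Since $f_\xi\perp f_\eta$ and $|f_\xi|>|f_\eta|$, we have $f_\eta=0$ there, so $f=\gamma\circ\xi$ for a non-constant geodesic $\gamma$. Changing $\nu$ away from $f(\Sigma)$, we may assume that $\gamma$ is defined on $\R$. Continue $z$ to the universal cover of $\Sigma\setminus Z$. By unique continuation, $f=\gamma\circ\xi$ on the whole cover.

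A deck transformation sends $\xi$ to $\pm\xi+c$, and then $\gamma(\pm t+c)=\gamma(t)$ for all $t$. The minus sign would give $\gamma'(c/2)=0$. Hence the deck group acts on $\xi$ by translations, and commutators fix $\xi$. So $f$ sends each commutator loop to the image under $\gamma$ of a loop in $\R$. As $\pi_1(\Sigma\setminus Z)\to\pi_1(\Sigma)$ is onto, this contradicts admissibility.
\end{proof}

\subsection{The Jacobi operator}
The Jacobi operator $\Jb$ is the linearization of \eqref{harm} in $f$. It acts on sections $V$ of $f^*TM$, and in any $C^{\ell+1,\beta}$ chart of $M$ we have, locally uniformly,
\begin{equation}\label{symbol}
(\Jb V)^I=\Delta_\mu V^I+O(|V|+|\nabla V|).
\end{equation}
By the Technical Assumption and the implicit function theorem, $(\mu,\nu)\mapsto f_{\mu,\nu}$ is a $C^1$ map from $\M$ to $C^{2,\alpha}(\Sigma,M)$ \cite[Theorem 3.1]{EL}. Its derivative $V$ in a direction $(0,\dot\nu)$ is called the \emph{harmonic variation} of $\dot\nu$. Differentiating \eqref{harm} gives
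\begin{equation}\label{variation}
(\Jb V)^I=-\mu^{ab}\,\dot\Gamma^I_{JK}(f)\,\partial_af^J\partial_bf^K,
\end{equation}
where $\dot\Gamma$ is the derivative of $\Gamma$ in the direction $\dot\nu$.

\section{Somewhere injective harmonic maps}

\subsection{Sheets}
We continue to write $f=f_{\mu,\nu}$.

\begin{lem}\label{sheets}
Let $\Omega\subset\Sigma$ be open and non-empty. There is a $C^{\ell+1,\beta}$ chart $(x,y):O\to S\times T$ of $M$, with $S\subset\R^2$ a disk and $T\subset\R^{n-2}$ a ball about $0$, such that
\[
f^{-1}(O)=D_1\sqcup\dots\sqcup D_m,\qquad D_1\subset\Omega,
\]
and $f$ maps each open set $D_i$ diffeomorphically onto $S\times\{0\}$.
\end{lem}
\begin{proof}
By Lemma \ref{regular}, after shrinking $\Omega$ we can find a smooth chart $(x,y)$ on an open set $O_0\supset f(\Omega)$ such that $x\circ f$ maps $\Omega$ diffeomorphically onto an open subset of $\R^2$. Call $p\in\Omega$ \emph{good} if $d(x\circ f)$ is invertible at every point of the fibre $f^{-1}(f(p))$. Good points exist, by Sard's theorem for $x\circ f:f^{-1}(O_0)\to\R^2$. Their fibres are compact and discrete, hence finite. Choose a good point $p_1$ whose fibre $\{p_1,\dots,p_m\}$ has the fewest points.

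The $p_i$ have disjoint neighbourhoods $U_i$, with $U_1\subset\Omega$, that $f$ maps diffeomorphically onto graphs $y=u_i(x)$ over a common disk. By compactness, $\bigcup U_i$ contains the preimage of a neighbourhood of $f(p_1)$. So every $p$ near $p_1$ is good, and its fibre consists of at most one point from each $U_i$. By minimality, it meets every $U_i$. Thus $u_1=\dots=u_m$ near $x(f(p_1))$. Replace $y$ by $y-u_1(x)$ and take for $O$ a small product neighbourhood of $f(p_1)$.
\end{proof}

\subsection{Exceptional Riemann surfaces}

\begin{defn}
The metric $\mu$ is \emph{exceptional} if the Riemann surface $X=(\Sigma,\mu)$ has an anti-holomorphic involution, or a holomorphic map of degree at least $2$ onto a surface of genus at least $2$.
\end{defn}

A \emph{symmetry} of $f$ is a holomorphic or anti-holomorphic diffeomorphism $h$ between open subsets of $X$ such that $f\circ h=f$.

\begin{prop}\label{factor}
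If $f$ has a symmetry that is not a restriction of the identity, then $\mu$ is exceptional.
\end{prop}

By an \emph{analytic curve} we mean a closed complex analytic subset of pure dimension one. We use the Thullen--Remmert--Stein theorem \cite{Th,RS} in the following form. \emph{Let $E$ be an analytic curve in a complex surface $N$, and let $R$ be an analytic curve in $N\setminus E$. If the closure of $R$ contains no irreducible component of $E$, then this closure is an analytic curve in $N$.}

\begin{proof}
Let $X'$ be either $X$ or its conjugate, and set $E=(Z\times X')\cup(X\times Z)$. Let $R$ be the set of points $(p,h(p))\notin E$, where $h$ ranges over the symmetries that are holomorphic from $X$ to $X'$. Note that $f(p)=f(q)$ for all $(p,q)$ in the closure $\overline R$.

\emph{Step 1: $\overline R$ is an analytic curve.} Let $(p,q)\in\overline R\setminus E$. If $\phi\not\equiv0$, take flat coordinate disks of radius $3\epsilon$ centred at $p$ and $q$, with coordinates $z$ and $w$. Symmetries respect Hopf differentials. So near any point of its graph in the bidisk $\{|z|,|w|<\epsilon\}$, a symmetry has the form $w=\pm z+c$ with $|c|<2\epsilon$. By unique continuation, this formula defines a symmetry on all of $\{|z|<\epsilon\}$. That disk contains a point with finite fibre, by Lemma \ref{sheets}, so only finitely many $c$ occur. Hence $R$ meets the bidisk in a finite union of lines.

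If $\phi\equiv0$, then $f$ embeds neighbourhoods $U_1$ of $p$ and $U_2$ of $q$ as minimal surfaces, tangent at $f(p)$. Choose the neighbourhoods so that these surfaces are graphs over one disk. They share an open set because $R$ meets $U_1\times U_2$, so they coincide. The map $(f|_{U_2})^{-1}\circ f|_{U_1}$ is conformal, and it is holomorphic on an open set and hence on $U_1$. Its graph is $R\cap(U_1\times U_2)$.

In both cases, $R$ is an analytic curve in the complement of $E$. Since $f$ is non-constant, $\overline R$ contains no curve $\{p\}\times X'$ or $X\times\{q\}$. By the Thullen--Remmert--Stein theorem, $\overline R$ is an analytic curve in $X\times X'$. If it is non-empty, both of its projections are finite branched coverings, and $\overline R\setminus R=\overline R\cap E$ is finite.

\emph{Step 2: holomorphic symmetries.} Take $X'=X$. Then $R$ is an equivalence relation on $X\setminus Z$. Let $d$ be the degree of the first projection $\overline R\to X$. Its fibres define a holomorphic map $X\to\operatorname{Sym}^d(X)$, which sends all but finitely many points to their equivalence classes. Let $\pi:X\to Y$ be the induced map to the normalization of the image curve. The generic fibres of $\pi$ are equivalence classes, so $\pi$ has degree $d$ and $f$ is constant on these fibres. As $\pi$ is open, $f$ is constant on every fibre, and so it factors continuously through $Y$. By admissibility, $Y$ has genus at least $2$. If $d\geq2$, then $\mu$ is exceptional.

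\emph{Step 3: anti-holomorphic symmetries.} If $d=1$, every holomorphic symmetry is a restriction of the identity, so the given symmetry is anti-holomorphic. Take $X'$ to be the conjugate of $X$. Then $R$ is non-empty and invariant under exchanging the factors. If $(p,q),(p,q')\in R$, a holomorphic symmetry takes $q$ to $q'$, so $q=q'$. Both projections of $\overline R$ therefore have degree one, and $\overline R$ is the graph of an anti-holomorphic involution.
\end{proof}

Call a subset $A$ of a Banach manifold \emph{thin} if $U\setminus A$ is non-empty and connected for every non-empty connected open set $U$. Thin sets have dense complement, and need not be closed. Their basic properties are listed in Lemma \ref{thin}. The next statement is a well-known dimension count.

\begin{lem}\label{exceptional}
The set $\mathcal E\subset\M(\Sigma)$ of exceptional metrics is thin.
\end{lem}
\begin{proof}
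Uniformization identifies $\M(\Sigma)$ with an open set of $C^{r,\alpha}$ Beltrami coefficients. The projection from $L^\infty$ coefficients to the Teichm\"uller space $\mathcal T_g$ is a holomorphic submersion \cite{Nag}. Its derivative is given by integration against $L^1$ tensors, so it remains onto when restricted to smooth coefficients. Thus $\M(\Sigma)\to\mathcal T_g$ is a submersion. By Lemma \ref{thin}(iii) and (iv), it suffices to cover the exceptional points of $\mathcal T_g$ by countably many smooth images of manifolds of real dimension at most $6g-8$.

Surfaces with an anti-holomorphic involution lie in the fixed sets of countably many anti-holomorphic involutions of $\mathcal T_g$. These have real dimension $3g-3\leq6g-8$.

There are countably many topological types of marked branched covering of degree $d\geq2$ onto a surface of genus $g_0\geq2$. For a type with $b$ branch values, the covering surfaces form the image of a holomorphic map $\mathcal T_{g_0,b}\to\mathcal T_g$. Riemann--Hurwitz gives $b\leq2g-2-4(g_0-1)$, so $\mathcal T_{g_0,b}$ has real dimension $6g_0-6+2b\leq4g-6\leq 6g-8$.
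\end{proof}

\subsection{Proof of Theorem A}\label{setup}
Suppose that $\mu\notin\mathcal E$ and that $f=f_{\mu,\nu}$ is nowhere injective. Take a chart as in Lemma \ref{sheets}, so that $m\geq2$. Identifying $D_i$ with $S$ by $x\circ f$ turns $\mu|_{D_i}$ into a $C^{\ell,\beta}$ metric $\mu_i$ on $S$. For $i\geq2$, the closed set where $\mu_1$ and $\mu_i$ are proportional has empty interior. Otherwise $(f|_{D_i})^{-1}\circ f|_{D_1}$ would restrict to a symmetry, contrary to Proposition \ref{factor}. Shrinking $S$, we may assume that
\begin{equation}\label{nonconf}
\mu_1\text{ and }\mu_i\text{ are proportional at no point of }S,\qquad i=2,\dots,m.
\end{equation}
Let $y^1$ be the first component of $y$, which exists since $n\geq3$. Given $\dot\nu$ with harmonic variation $V$, regard $v_i=dy^1(V)|_{D_i}$ as a function on $S$. For $s\in S$ and $i\geq2$, define a linear functional on $T_\nu\M(M)$ by
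\[
\lambda_{i,s}(\dot\nu)=v_1(s)-v_i(s).
\]
It measures the rate at which two sheets separate over $s$. The following is proved in Section 4.

\begin{lem}\label{trans}
There are points $s,s'\in S$ such that $\lambda_{i,s}$ and $\lambda_{j,s'}$ are linearly independent for each pair $i,j\geq2$.
\end{lem}

\begin{proof}[Proof of Theorem A]
\emph{Openness.} Let $p$ be a regular point with $f^{-1}(f(p))=\{p\}$, and let $D$ be a small disk about $p$. Any map that is $C^1$-close to $f$ embeds $D$ and keeps the image of $p$ off the image of $\Sigma\setminus D$. So $\M^*$ is open.

\emph{Fixed source metric.} Let $\mu\notin\mathcal E$. We claim that the closed set
\[
\mathcal J_\mu=\{\nu\in\M(M):f_{\mu,\nu}\text{ is nowhere injective}\}
\]
is thin. By Lemma \ref{thin}(ii), it suffices to work near a point $\nu\in\mathcal J_\mu$, where we use the notation above.

Fix $s\in S$, and let $p_i\in D_i$ be the point over $s$. By the implicit function theorem, $p_i$ has a neighbourhood $U_i$ such that, for $\nu'$ near $\nu$, the equation $x(f_{\mu,\nu'}(p))=s$ has exactly one solution $p_i(\nu')\in U_i$. This solution is a regular point and is $C^1$ in $\nu'$. Set
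\[
F_{i,s}(\nu')=y^1\big(f_{\mu,\nu'}(p_1(\nu'))\big)-y^1\big(f_{\mu,\nu'}(p_i(\nu'))\big).
\]
Since $y^1\circ f$ vanishes on every sheet, the derivative of $F_{i,s}$ at $\nu$ is $\lambda_{i,s}$. For $\nu'$ near $\nu$, compactness shows that the fibre of $f_{\mu,\nu'}$ through $p_1(\nu')$ lies in $\bigcup U_i$, and hence in $\{p_1(\nu'),\dots,p_m(\nu')\}$. So if $\nu'\in\mathcal J_\mu$, then $F_{i,s}(\nu')=0$ for some $i\geq2$.

Applying this at the two points of Lemma \ref{trans}, we find that near $\nu$,
\[
\mathcal J_\mu\subset\bigcup_{i,j\geq2}\{F_{i,s}=F_{j,s'}=0\}.
\]
Each $(F_{i,s},F_{j,s'})$ is a submersion to $\R^2$ near $\nu$, and a point is thin in $\R^2$. The claim follows from Lemma \ref{thin}(i) and (iii).

\emph{Density and connectedness.} For $\mu\notin\mathcal E$, the slice $\M^*\cap(\{\mu\}\times\M(M))$ is therefore connected and dense in $\{\mu\}\times\M(M)$. By Lemma \ref{exceptional}, $\M(\Sigma)\setminus\mathcal E$ is dense and connected. In particular, the union of these slices is dense in $\M$, and so is $\M^*$. A continuous function $\M^*\to\{0,1\}$ is constant on each of these slices. Its value is locally constant in $\mu\in\M(\Sigma)\setminus\mathcal E$ because $\M^*$ is open, so it does not depend on $\mu$. By density, the function is constant.
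\end{proof}

\section{The proof of transversality}

We keep the notation of Section \ref{setup}.

\subsection{The variation of the target metric}
Fix $i\geq2$ and an open disk $\Omega$ with closure in $S$. Let
\[
B=\mu_1-\tfrac12(\tr_{\mu_i}\mu_1)\,\mu_i.
\]
If $\kappa_1,\kappa_2$ are the eigenvalues of $\mu_1$ relative to $\mu_i$, then \eqref{nonconf} gives
\begin{equation}\label{traces}
\tr_{\mu_i}B=0,\qquad \tr_{\mu_1}B=-\frac{(\kappa_1-\kappa_2)^2}{2\kappa_1\kappa_2}<0.
\end{equation}
Fix $\chi\in C_c^\infty(T)$ equal to $1$ near $0$. For $\varphi\in C_c^\infty(\Omega)$, the formula
\[
\dot\nu=2y^1\chi(y)\,\varphi(x)\,B_{ab}(x)\,dx^adx^b
\]
defines a compactly supported $C^{\ell,\beta}$ tensor on $M$. Along $\{y=0\}$, both $\dot\nu$ and its $x$-derivatives vanish. So there, for $a,b\in\{1,2\}$,
\[
\dot\Gamma^I_{ab}=-\tfrac12\nu^{IJ}\partial_J\dot\nu_{ab}=-\varphi\,B_{ab}\,(\grad y^1)^I.
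\]
By \eqref{variation}, the harmonic variation $V$, which is linear in $\varphi$, satisfies
\begin{equation}\label{source}
\Jb V=\varphi\,(\tr_{\mu_j}B)\grad y^1\ \text{ on each }D_j,\qquad \Jb V=0\ \text{ elsewhere}.
\end{equation}
Taking the $y^1$-component and using \eqref{symbol}, we obtain on $D_j$
\begin{equation}\label{scalar}
\Delta_{\mu_j}v_j=\varphi\,(\tr_{\mu_j}B)\,|dy^1|^2+O(|V|+|\nabla V|).
\end{equation}

\subsection{Separating the sheets}

\begin{lem}\label{infinite}
The functionals $\lambda_{i,s}$, $s\in\Omega$, span an infinite-dimensional space.
\end{lem}
\begin{proof}
If they do not, the space
\[
\mathcal K=\{\varphi\in C_c^\infty(\Omega):v_1=v_i\text{ on }\Omega\}
\]
has finite codimension in $C_c^\infty(\Omega)$, so it is infinite-dimensional. For every $\varphi\in C_c^\infty(\Omega)$ we have
\begin{align*}
\|V\|_2&\lesssim\|\varphi\|_{0,\Omega}+\|V\|_1,\\
\|\varphi\|_{0,\Omega}&\lesssim\|v_1\|_{2,\Omega}+\|V\|_1,\\
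\|v_i\|_{2,\Omega}&\lesssim\|V\|_1.
\end{align*}
The first line is the global elliptic estimate for \eqref{source}. The second is read off from \eqref{scalar} with $j=1$, where the coefficient of $\varphi$ is bounded away from zero on $\overline\Omega$ by \eqref{traces}. The third is the interior elliptic estimate for \eqref{scalar} with $j=i$, where that coefficient vanishes on all of $S$.

For $\varphi\in\mathcal K$, the three lines combine to give $\|V\|_2\lesssim\|V\|_1$. By Rellich's lemma, the sections $V$ arising from $\mathcal K$ form a finite-dimensional space. But $\varphi\mapsto V$ is injective, by \eqref{source} on $D_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trans}]
Let $\Lambda$ be a finite-dimensional space of functionals on $T_\nu\M(M)$. A functional belongs to $\Lambda$ exactly when it vanishes on the common kernel of $\Lambda$. Since $\lambda_{i,s}(\dot\nu)$ is continuous in $s$, the set $\{s\in S:\lambda_{i,s}\in\Lambda\}$ is closed. It has empty interior by Lemma \ref{infinite}. Hence some $s\in S$ has $\lambda_{i,s}\notin\Lambda$ for all $i\geq2$. Apply this with $\Lambda=0$ to choose $s$, and then with $\Lambda=\operatorname{span}\{\lambda_{2,s},\dots,\lambda_{m,s}\}$ to choose $s'$.
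\end{proof}

\appendix
\section{Thin sets}

Finite-dimensional manifolds are taken to be second countable. No such assumption is made on Banach manifolds, so the lemma applies to H\"older spaces.

\begin{lem}\label{thin}
Thin sets have the following properties.
\begin{enumerate}
\item[(i)] Subsets of thin sets are thin, as are finite unions of closed thin sets.
\item[(ii)] A set $A$ is thin if every point has arbitrarily small open neighbourhoods $W$ with $W\setminus A$ non-empty and connected. In particular, thinness is a local property.
\item[(iii)] The preimage of a thin set under a $C^1$ submersion to a finite-dimensional manifold is thin.
\item[(iv)] In a manifold of finite dimension $d$, a countable union of $C^1$ images of manifolds of dimension at most $d-2$ is thin.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $A'\subset A$ and $A$ is thin, then $U\setminus A'$ lies between the connected set $U\setminus A$ and its closure. Closed thin sets can be removed one at a time.

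(ii) The complement of $A$ is dense. Cover a connected open set $U$ by such neighbourhoods $W\subset U$. A continuous function $U\setminus A\to\{0,1\}$ is constant on each $W\setminus A$. By density, overlapping neighbourhoods give the same constant. Since $U$ is connected, the function is constant.

(iii) Locally, the submersion is a projection $W_1\times W_2\to W_1$ from a product of small balls. The set $(W_1\setminus A)\times W_2$ is non-empty and connected, so (ii) applies.

(iv) By (ii), we may work in a ball $W\subset\R^d$. The given set $A\subset W$ has measure zero. Let $a,b\in W\setminus A$. The lines joining $a$ or $b$ to points of $A$ are covered by countably many $C^1$ images of manifolds of dimension at most $d-1$, so their union has measure zero. If $c\in W$ lies on none of them, the path $[a,c]\cup[c,b]$ avoids $A$.
\end{proof}

\end{document}
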